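\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Gt}{\mathsf{G}_{t}(S)}

\title[The Stone groupoid of the Exel completion]{The Stone groupoid of the Exel completion from its universal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lawson and Vdovina proved that imposing the abstract Cuntz-Krieger relations on an inverse semigroup yields a Boolean inverse semigroup whose Stone groupoid is Exel's tight groupoid.
We give a direct proof, valid for every inverse semigroup with zero.
The isomorphism is read off from the universal property, with no duality theorem and no compactness argument.
\end{abstract}
\maketitle

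\section{Introduction}

We begin by recalling the main theorem of Lawson and Vdovina \cite{LV} and explaining the idea behind our proof of it.
The remaining definitions are in Sections~2--4.

An inverse semigroup $S$ determines a $0$-dimensional non-commutative space in two ways.
One is topological: following Exel \cite{Exel}, reduce Paterson's universal groupoid $\mathsf{G}_{u}(S)$ to the closure of the ultrafilters.
The result is the tight groupoid $\Gt$.
The other is algebraic: present a Boolean inverse semigroup $T$ with $S$ as its set of generators, and take the groupoid $\mathsf{G}(T)$ of its ultrafilters, called its Stone groupoid.
The theorem says that, for the right relations, the two ways agree.\\

\noindent
{\bf Terminology. }Inverse semigroups have a zero, which homomorphisms preserve.
Boolean algebras need not have a top unless they are called unital.
Filters are non-empty and do not contain zero.\\

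The relations come from covers.
A finite set $C$ of elements below $a \in S$ is a {\em cover} of $a$, written $C \rightarrow a$, if every non-zero $x \leq a$ has a non-zero meet with some member of $C$.
A homomorphism $\theta$ from $S$ to a Boolean inverse semigroup is {\em cover-to-join} if $\theta(a) = \bigvee \theta(C)$ whenever $C \rightarrow a$.
These equations are the {\em abstract Cuntz-Krieger relations}.

Let $\beta \colon S \rightarrow \mathsf{B}(S)$ be the {\em Booleanization} of $S$ \cite{Law2}.
This means that $\mathsf{B}(S)$ is a Boolean inverse semigroup and that every homomorphism from $S$ to a Boolean inverse semigroup is $\beta$ followed by a unique morphism.
Let $I$ be the additive ideal of $\mathsf{B}(S)$ generated by the elements $\beta(a) \setminus \bigvee \beta(C)$ with $C \rightarrow a$.
The {\em Exel completion}, or tight completion, of $S$ is $\mathsf{T}(S) = \mathsf{B}(S)/I$.
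We write $\tau \colon S \rightarrow \mathsf{T}(S)$ for the induced map.
The next two theorems are from \cite{LV}.
The first is a formal consequence of the definition, and the second is the main theorem.

\begin{theorem}[Universal property]\label{thm:universal}
The map $\tau$ is cover-to-join.
Every cover-to-join map $\theta \colon S \rightarrow R$ to a Boolean inverse semigroup equals $\theta' \tau$ for exactly one morphism $\theta' \colon \mathsf{T}(S) \rightarrow R$.
\end{theorem}

\begin{theorem}[The tight groupoid]\label{thm:main}
For every inverse semigroup $S$, the topological groupoids $\mathsf{G}(\mathsf{T}(S))$ and $\Gt$ are isomorphic.
\end{theorem}

The two earlier proofs known to us both work with the semigroup of all compact-open partial bisections of $\Gt$.
Lawson and Vdovina start from the theorem that $\mathsf{G}(\mathsf{B}(S)) \cong \mathsf{G}_{u}(S)$ and show that reducing a groupoid is dual to factoring by an additive ideal.
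For this they use non-commutative Stone duality, a correspondence between ideals and closed invariant sets, a characterization of ideal-induced congruences, and the lifting of bisections by compactness and skew joins.
Kudryavtseva \cite[Section~3]{Kud}, who allows more general relations, verifies that the semigroup of compact-open partial bisections has the universal property.
Her proof uses the duality of \cite{KL} between morphisms of Boolean inverse semigroups and relational covering morphisms of groupoids.

None of this machinery is needed if we apply the universal property to a target that has no topology.
The set of {\em all} partial bisections of $\Gt$ is a Boolean inverse semigroup.
Sending $a$ to the set of tight filters containing $a$ is a cover-to-join map into it, and so induces a morphism $\phi$ on $\mathsf{T}(S)$.
The required isomorphism is
$$F \longmapsto \{ t \in \mathsf{T}(S) \colon F \in \phi(t) \}.$$
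To check this we work below one element $\tau(a)$ at a time.
There we have an ordinary Boolean algebra, in which an ultrafilter is determined by the generators it contains.
We use no description of $\mathsf{B}(S)$ beyond its defining property.
In particular, the theorem $\mathsf{G}(\mathsf{B}(S)) \cong \mathsf{G}_{u}(S)$ is not assumed; it comes out of the same argument in Section~6.\\

\noindent
{\bf Acknowledgements. }Only the route to Theorem~\ref{thm:main} is offered as new, and several of its ingredients are known.
The description of the closure of the ultrafilters by covers is Exel's \cite{Exel}, and its version for filters in $S$ is due to Lawson and Lenz \cite{LL}.
The map $\eta$ of Lemma~\ref{lem:eta} occurs in \cite{LV}.
We reprove these facts, as well as Theorem~\ref{thm:universal}.
Lawson \cite{Law2} builds $\mathsf{B}(S)$ inside the partial bisections of a discrete groupoid of filters, and the normal form behind Lemma~\ref{lem:generation} is familiar from such concrete models \cite{Law2,Kud}.
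The displayed formula is the usual way of turning a point into an ultrafilter in Stone duality.
The closest precedent for matching the two kinds of filter directly is \cite[Section~6]{LL2}, where the tight filters of $S$ are matched with the prime filters of an explicitly constructed distributive completion.

\section{Inverse semigroups and groupoids of filters}

For an element $a$ of an inverse semigroup, put $\dom(a) = a^{-1}a$ and $a^{\downarrow} = \{x \colon x \leq a\}$.
The upward closure of a set $X$ is $X^{\uparrow}$.
We use two elementary facts about the natural partial order \cite[Section~1.4]{Law1}.
First, $x \mapsto \dom(x)$ is an order isomorphism $a^{\downarrow} \rightarrow \dom(a)^{\downarrow}$ with inverse $e \mapsto ae$.
Second, any $x,y \leq a$ have the meet $x \wedge y = x\dom(y)$.
Thus $a^{\downarrow}$ is a semilattice whose meets are preserved by every homomorphism.

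An inverse semigroup $T$ is {\em Boolean} if its idempotents $\E(T)$ form a Boolean algebra, compatible pairs have joins, and multiplication distributes over these joins.
Here $s$ and $t$ are {\em compatible} if $s^{-1}t$ and $st^{-1}$ are idempotent.
A {\em morphism} is a homomorphism that preserves compatible joins.
By the facts above, $\dom(s \vee t) = \dom(s) \vee \dom(t)$, each $t^{\downarrow}$ is a unital Boolean algebra, and a morphism $\phi$ restricts to a homomorphism of unital Boolean algebras $t^{\downarrow} \rightarrow \phi(t)^{\downarrow}$.
The complement of $s$ in $t^{\downarrow}$ is written $t \setminus s$.

A {\em partial bisection} of a groupoid $G$ is a subset on which the domain and range maps are injective.
Under multiplication of subsets, the partial bisections form a Boolean inverse semigroup $\mathsf{L}(G)$.
Its order is inclusion, its joins are unions, and $X^{\downarrow}$ is the power set of $X$.

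A {\em filter} in $S$ is a non-empty, upward closed, downward directed subset that omits zero.
An {\em ultrafilter} is a maximal filter.
The filters form a groupoid \cite{LMS,LL} with elementwise inversion and
$$\dom(F) = (F^{-1}F)^{\uparrow}, \qquad \ran(F) = (FF^{-1})^{\uparrow}, \qquad F \cdot G = (FG)^{\uparrow} \ \text{ if } \dom(F) = \ran(G).$$
For each $a \in F$ we have
\begin{equation}\label{eq:coset}
F = (a\dom(F))^{\uparrow} = (\ran(F)a)^{\uparrow}.
\end{equation}
The identities are the filters that contain an idempotent.
They are inverse subsemigroups, and $F \mapsto F \cap \E(S)$ identifies them with the filters of $\E(S)$.

The {\em universal groupoid} $\mathsf{G}_{u}(S)$ is the groupoid of filters with the {\em patch topology}, which has as a basis the sets
$$U_{a;C} = \{F \colon a \in F, \ F \cap C = \varnothing\} \qquad (a \in S, \ C \subseteq a^{\downarrow} \text{ finite}).$$
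The {\em Stone groupoid} $\mathsf{G}(T)$ of a Boolean inverse semigroup $T$ is the subgroupoid of ultrafilters in its groupoid of filters, with the topology having as a basis the sets $V_{t} = \{P \in \mathsf{G}(T) \colon t \in P\}$.

A filter can be studied below any one of its elements.

\begin{lemma}\label{lem:local}
Let $a$ be an element of an inverse semigroup.
\begin{enumerate}
\item The map $F \mapsto F \cap a^{\downarrow}$ is a bijection from the filters containing $a$ to the filters of $a^{\downarrow}$, with inverse $D \mapsto D^{\uparrow}$. Ultrafilters correspond to ultrafilters.
\item In a Boolean inverse semigroup every ultrafilter is {\em prime}: if it contains a finite join, then it contains one of the terms.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $a,b \in F$, then $b$ lies above a member of $F \cap a^{\downarrow}$, because $F$ is directed.
Hence $F = (F \cap a^{\downarrow})^{\uparrow}$.
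Also $D^{\uparrow} \cap a^{\downarrow} = D$, and both maps preserve inclusion.

(2) Take $a$ to be the join, and use (1) and the same property of ultrafilters in the unital Boolean algebra $a^{\downarrow}$.
\end{proof}

\section{The universal property: proof of Theorem~\ref{thm:universal}}

From now on $T = \mathsf{T}(S)$.
We recall what the quotient in its definition means \cite[Section~3.4]{Wehrung}.
An ideal $I$ is {\em additive} if it is closed under compatible joins.
Elements $u,v$ are identified modulo $I$ when there is $w \leq u,v$ with $u \setminus w, v \setminus w \in I$.
The quotient is a Boolean inverse semigroup, and the quotient map $\nu$ is a morphism sending $I$ to zero.
It follows at once that $\tau = \nu\beta$ is cover-to-join.

Let $\theta \colon S \rightarrow R$ be cover-to-join, and let $\theta_{1} \colon \mathsf{B}(S) \rightarrow R$ be the morphism with $\theta_{1}\beta = \theta$.
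It sends the generators of $I$, and hence all of $I$, to zero.
So $\theta_{1}(u) = \theta_{1}(w) = \theta_{1}(v)$ for $u,v,w$ as above, and $\theta_{1} = \theta'\nu$ for a homomorphism $\theta'$.
Idempotents of $T$ lift to idempotents, so $\theta'$ preserves their joins.
For any join $z = s \vee t$ we then have
$$\theta'(z) = \theta'(z)\,\theta'(\dom(s) \vee \dom(t)) = \theta'(z\dom(s)) \vee \theta'(z\dom(t)) = \theta'(s) \vee \theta'(t).$$
Thus $\theta'$ is a morphism with $\theta'\tau = \theta$.
It is unique because $\theta_{1}$ is unique and $\nu$ is surjective.
This proves Theorem~\ref{thm:universal}, and $\mathsf{B}(S)$ plays no further part in the proof.

As with any presentation, uniqueness forces the generators to generate.

\begin{lemma}\label{lem:generation}\mbox{}
\begin{enumerate}
\item Every element of $T$ is a finite join of elements each lying below a member of $\tau(S)$.
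\item For each $a \in S$, the Boolean algebra $\tau(a)^{\downarrow}$ is generated by $\tau(a^{\downarrow})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B \subseteq \E(T)$ be the closure of $\tau(\E(S))$ under meets, joins and differences.
For $t \in \tau(S)$, the map $e \mapsto t^{-1}et$ preserves these operations and takes $\tau(\E(S))$ into itself, so it takes $B$ into itself.
Since $et = t(t^{-1}et)$, the set $\tau(S)B$ is an inverse subsemigroup containing $\tau(S)$.
By distributivity, so is the set $T'$ of all finite compatible joins $\bigvee_{i} \tau(a_{i})e_{i}$ with $a_{i} \in S$ and $e_{i} \in B$.

Applying $\dom$ to such a join gives $\bigvee_{i} \tau(\dom(a_{i}))e_{i}$, so $\E(T') \subseteq B$.
Also $T'B \subseteq T'$, so $e \setminus f = e(e \setminus f)$ lies in $T'$ whenever $f \leq e$ in $\E(T')$.
As $T'$ is closed under compatible joins, it is a Boolean inverse semigroup and its inclusion in $T$ is a morphism.
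Theorem~\ref{thm:universal} gives a morphism $T \rightarrow T'$ fixing $\tau(S)$ pointwise, and by uniqueness its composite with the inclusion is the identity.
Hence $T' = T$, which proves (1) and shows that $\E(T) = B$.

The map $e \mapsto \tau(a)e$ takes $\E(T) = B$ onto $\tau(a)^{\downarrow}$.
It preserves meets, joins and differences, and takes $\tau(\E(S))$ onto $\tau(a^{\downarrow})$.
This proves (2).
\end{proof}

\section{Tight filters and partial bisections}

\noindent
{\bf Definition. }Let $\partial S$ be the closure of the set of ultrafilters of $\E(S)$ in the space of identities of $\mathsf{G}_{u}(S)$.
The {\em tight groupoid} $\Gt$ consists of the filters $F$ with $\dom(F), \ran(F) \in \partial S$, and carries the subspace topology.\\

This is the definition used in \cite{LV}; see \cite{ACHJL} for the translation into Exel's language of germs.
Call a filter {\em tight} if it meets every cover of each of its elements.
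Tightness, too, can be tested below a single element.

\begin{lemma}\label{lem:tightlocal}
A filter $F$ containing $a$ is tight if and only if $F \cap a^{\downarrow}$ is tight in the semilattice $a^{\downarrow}$.
\end{lemma}
\begin{proof}
Suppose that $F \cap a^{\downarrow}$ is tight, and let $b \in F$ and $C \rightarrow b$.
Choose $x \in F$ with $x \leq a,b$.
Then $\{x \wedge c \colon c \in C\}$ covers $x$, so $F$ contains some $x \wedge c$ and hence $c$.
The converse is immediate.
\end{proof}

\begin{lemma}\label{lem:tight}
The elements of $\Gt$ are exactly the tight filters of $S$.
\end{lemma}
\begin{proof}
Let $F$ be a filter and $a \in F$.
If $x \leq a$, then $x = a\dom(x)$, so by \eqref{eq:coset} we have $x \in F$ if and only if $\dom(x) \in \dom(F)$.
Thus the order isomorphism $a^{\downarrow} \rightarrow \dom(a)^{\downarrow}$ carries $F \cap a^{\downarrow}$ onto $\dom(F) \cap \dom(a)^{\downarrow}$.
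By Lemma~\ref{lem:tightlocal}, $F$ is tight if and only if $\dom(F)$ is, and symmetrically for $\ran(F)$.
By the same lemma, an identity is tight if and only if the corresponding filter of $\E(S)$ is.

It remains to show that $\partial S$ is the set of tight filters of $\E(S)$.
We work in $\E(S)$ and claim that $U_{e;C}$ contains an ultrafilter if and only if $C$ does not cover $e$.
If $0 \neq x \leq e$ and $xc = 0$ for all $c \in C$, then Zorn's lemma gives an ultrafilter containing $x$, and it lies in $U_{e;C}$.
Conversely, let $M \in U_{e;C}$ be an ultrafilter.
For each $c \in C$ there is $m_{c} \in M$ with $m_{c}c = 0$, since otherwise $(Mc)^{\uparrow}$ would be a larger filter.
Then $e\prod_{c} m_{c} \in M$ is non-zero, lies below $e$ and annihilates $C$.
This proves the claim.
So a filter is in $\partial S$ exactly when it lies in no $U_{e;C}$ with $C \rightarrow e$, that is, when it is tight.
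\end{proof}

For $a \in S$, let $\eta(a)$ be the set of tight filters that contain $a$.

\begin{lemma}\label{lem:eta}
The map $\eta$ is a cover-to-join homomorphism $S \rightarrow \mathsf{L}(\Gt)$.
\end{lemma}
\begin{proof}
Each $\eta(a)$ is a partial bisection by \eqref{eq:coset}.
Clearly $\eta(0) = \varnothing$ and $\eta(a)\eta(b) \subseteq \eta(ab)$.
Let $H \in \eta(ab)$.
The inverse subsemigroup $D = \dom(H)$ contains $\dom(b)$, because $\dom(ab) \leq \dom(b)$.
The set $G = (bD)^{\uparrow}$ is directed, contains $b$, and satisfies $(G^{-1}G)^{\uparrow} = (D\dom(b)D)^{\uparrow} = D$.
It is therefore a filter with the same domain as $H$, and so is tight by the first paragraph of the previous proof.
The tight filter $F = H \cdot G^{-1}$ contains $abb^{-1}$, and hence $a$.
Thus $H = F \cdot G \in \eta(a)\eta(b)$.
Finally, if $C \rightarrow a$, then $\eta(a) = \bigcup_{c \in C} \eta(c)$ by the definition of tightness.
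\end{proof}

\section{Ultrafilters of the Exel completion: proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:universal} and Lemma~\ref{lem:eta}, there is a morphism $\phi \colon T \rightarrow \mathsf{L}(\Gt)$ with $\phi\tau = \eta$.
For a tight filter $F$, define
$$\Psi(F) = \{t \in T \colon F \in \phi(t)\}.$$
This set is upward closed, and for $x \in S$ we have
\begin{equation}\label{eq:trace}
\tau(x) \in \Psi(F) \iff x \in F.
\end{equation}
We show that $\Psi$ is an isomorphism of topological groupoids $\Gt \rightarrow \mathsf{G}(T)$.

\medskip
\noindent
{\em Step 1: $\Psi(F)$ is an ultrafilter.}
For each $a \in F$, the map $\phi$ is a homomorphism of unital Boolean algebras from $\tau(a)^{\downarrow}$ to the power set of $\eta(a)$, and $F$ is a point of $\eta(a)$.
So $Q_{a} = \Psi(F) \cap \tau(a)^{\downarrow}$ is an ultrafilter of $\tau(a)^{\downarrow}$.
Fix $a \in F$.
By Lemma~\ref{lem:local}(1), it suffices to show that every $t \in \Psi(F)$ lies above a member of $Q_{a}$.

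Since $\phi$ takes joins to unions, Lemma~\ref{lem:generation}(1) gives $u \in \Psi(F)$ and $b \in S$ with $u \leq t$ and $u \leq \tau(b)$.
Then $b \in F$ by \eqref{eq:trace}, so there is $c \in F$ with $c \leq a,b$.
Both $u$ and $\tau(c)$ belong to $Q_{b}$, and hence so does $u \wedge \tau(c)$.
This element lies below $\tau(a)$, so it is in $Q_{a}$, and it lies below $t$.

\medskip
\noindent
{\em Step 2: $\Psi$ is a bijection.}
It is injective by \eqref{eq:trace}.
Let $P$ be an ultrafilter of $T$.
As $P$ is prime, Lemma~\ref{lem:generation}(1) shows that it contains some $\tau(a)$.
The set
$$D = \{x \leq a \colon \tau(x) \in P\}$$
is a filter of $a^{\downarrow}$, because $\tau$ preserves zero and the meets of $a^{\downarrow}$.
It is tight, because $\tau$ takes covers to joins and $P$ is prime.
By Lemmas~\ref{lem:local}(1) and~\ref{lem:tightlocal}, $F = D^{\uparrow}$ is a tight filter with $F \cap a^{\downarrow} = D$.

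By \eqref{eq:trace}, the ultrafilters $\Psi(F) \cap \tau(a)^{\downarrow}$ and $P \cap \tau(a)^{\downarrow}$ of the Boolean algebra $\tau(a)^{\downarrow}$ contain the same members of $\tau(a^{\downarrow})$.
This is a generating set by Lemma~\ref{lem:generation}(2), so the two ultrafilters are equal.
Hence $\Psi(F) = P$ by Lemma~\ref{lem:local}(1).

\medskip
\noindent
{\em Step 3: $\Psi$ is an isomorphism of groupoids.}
Since $\phi$ is a homomorphism, we have $\Psi(F)^{-1} = \Psi(F^{-1})$, and $\Psi(F)\Psi(G) \subseteq \Psi(F \cdot G)$ whenever $F \cdot G$ is defined.
In particular, $\dom(\Psi(F)) \subseteq \Psi(\dom(F))$ and $\ran(\Psi(F)) \subseteq \Psi(\ran(F))$.
These are inclusions between ultrafilters, and so are equalities.
As $\Psi$ is injective, $\Psi(F) \cdot \Psi(G)$ is therefore defined exactly when $F \cdot G$ is.
In that case it is an ultrafilter contained in $\Psi(F \cdot G)$, and so equals it.

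\medskip
\noindent
{\em Step 4: $\Psi$ is a homeomorphism.}
By definition, $\Psi^{-1}(V_{t}) = \phi(t)$.
Every basic open set of $\Gt$ has this form, since
$$U_{a;C} \cap \Gt = \eta(a) \setminus \bigcup_{c \in C} \eta(c) = \phi\Bigl(\tau(a) \setminus \bigvee \tau(C)\Bigr).$$
So $\Psi$ is open.
For continuity we need each $\phi(t)$ to be open, and by Lemma~\ref{lem:generation}(1) we may assume that $t \leq \tau(a)$ for some $a$.
By Lemma~\ref{lem:generation}(2), $\phi(t)$ is then a Boolean combination of the subsets $\eta(x)$, $x \leq a$, of the open set $\eta(a)$.
Each of these is clopen in $\eta(a)$, because both $\eta(x)$ and $\eta(a) \setminus \eta(x)$ are basic open sets.
Hence $\phi(t)$ is open.

\medskip
Theorem~\ref{thm:main} is now proved. \qed

\section{Other join relations}

The argument is not special to the Cuntz-Krieger relations.
Replace the covers by any family of pairs $C \rightarrow a$, with $C \subseteq a^{\downarrow}$ finite, such that $C \rightarrow a$ implies $sC \rightarrow sa$ and $Cs \rightarrow as$ for all $s \in S$.
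These are the coverages of de Castro \cite{Castro} whose coverings are finite.
Define $T$ and the tight filters from this family.

We no longer compare the tight filters with $\partial S$, so the second paragraph of the proof of Lemma~\ref{lem:tight} can be dropped.
Elsewhere, the definition of a cover was used only to know that covers are preserved by the restriction $c \mapsto x \wedge c$ and by the isomorphisms between $a^{\downarrow}$, $(a^{-1}a)^{\downarrow}$ and $(aa^{-1})^{\downarrow}$.
All of these maps are multiplications by $\dom(x)$, $a$ or $a^{-1}$.
The same proof therefore identifies $\mathsf{G}(T)$ with the groupoid of filters that are tight for the family, in the patch topology.
For this level of generality, compare \cite[Section~3]{Kud}.

\begin{example}{\em
For the empty family, $T = \mathsf{B}(S)$ and every filter is tight.
We recover the isomorphism $\mathsf{G}(\mathsf{B}(S)) \cong \mathsf{G}_{u}(S)$ of \cite{LL,Law2}, from which the proof in \cite{LV} starts.}
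\end{example}

\end{document}
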